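\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Get}{\mathsf{get}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\won}{\mathsf{won}}

\title{Decidability and Complexity for Quiescent Consistency\\
with Unboundedly Many Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A concurrent object is quiescent consistent if its histories can be turned into histories of a sequential specification without moving any operation across a point at which the object is idle. Dongol and Hierons proved that this correctness problem is decidable, and later that it is coNEXPTIME-complete, when the number of processes is bounded and both the implementation and the specification are finite automata. We remove the bound on the number of processes. Correctness is decidable, and Ackermann-complete, for every implementation given by a vector addition system with states. In the same setting linearizability is undecidable. The lower bound holds for each fixed non-trivial prefix-closed specification. The upper bound also holds for the unbounded queue and the unbounded stack, which are not regular. Decidability is lost if the implementation has a single counter that it can test for zero.

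We also settle the correctness problem for quantitative quiescent consistency, whose decidability Dongol and Hierons left open. It is EXPSPACE-complete for finite automata, PSPACE-complete for each fixed number of processes, and undecidable for unboundedly many processes.
\end{abstract}

\section{Introduction}

A concurrent object is judged by comparing its histories of invocations and responses with those of a sequential specification. A correctness condition determines which operations may be reordered in this comparison. Linearizability \cite{HW90} permits only overlapping operations to be reordered. Quiescent consistency \cite{AHS94,Derrick14} permits any reordering that does not cross a \emph{quiescent point}, that is, a point with no pending call. The \emph{correctness problem} asks whether every history of a given implementation is allowed by a given specification.

Dongol and Hierons \cite{DH15} showed that correctness for quiescent consistency is decidable, coNP-hard and in EXPSPACE. They subsequently raised the lower bound to coNEXPTIME \cite{DH16} and proved coNEXPTIME-completeness \cite{DH17}. These results concern finite automata, so the number of processes is bounded \cite[Assumption~1]{DH15}. However, quiescent consistency is used in order to scale to many processes, and one would like to verify an object for all numbers of processes at once. For linearizability this is impossible: Bouajjani et al.\ \cite{BEEH13} proved the problem undecidable, even for finite-state processes and regular specifications.

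We show that for quiescent consistency it is possible. Our implementations are vector addition systems with states (VASS). They can describe any number of finite-state processes that share a finite memory, including processes that keep local state between calls. Our contributions are as follows.
\begin{enumerate}
\item Correctness of a VASS with respect to a regular specification is decidable and Ackermann-complete (Theorem~\ref{thm:main}). It is already Ackermann-hard for wait-free implementations of test-and-set. With a bound on the number of processes, even one written in binary, it stays in coNEXPTIME (Corollary~\ref{cor:cutoff}).
\item Correctness is undecidable for two processes and a fixed regular specification if the implementation has one counter with a zero test (Theorem~\ref{thm:zero}).
\item Correctness of a VASS with respect to the unbounded queue, or the unbounded stack, is Ackermann-complete (Theorem~\ref{thm:containers}). For data-independent implementations, three data values suffice (Proposition~\ref{prop:data}).
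\item For the quantitative quiescent consistency of Jagadeesan and Riely \cite{JR14}, correctness is undecidable with unboundedly many processes (Theorem~\ref{thm:qqc-undec}) and EXPSPACE-complete for finite automata (Theorem~\ref{thm:qqc-fin}). This answers a question raised in the conclusions of \cite{DH15}.
\end{enumerate}

Section~\ref{sec:background} presents the model and the results that we use from the literature. Section~\ref{sec:qc} defines quiescent consistency and introduces monitors that recognise its violations. Sections~\ref{sec:correctness} and~\ref{sec:containers} treat regular specifications, and queues and stacks, respectively. Sections~\ref{sec:qqc} and~\ref{sec:qqc-correctness} deal with the quantitative condition. Section~\ref{sec:conclusions} discusses related work.

\section{Background}
\label{sec:background}

\subsection{Problem representation}

We fix disjoint finite sets $I$ of \emph{invocations} and $A$ of \emph{responses}, and let $\Sigma=I\cup A$. A response $a$ records an operation, its argument and its result, so it determines the invocation $\iota(a)\in I$ that it answers. Events may also carry process names from a finite set, as they do in \cite{DH15}. Beyond this, processes are anonymous, as in \cite{BEEH13}.

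A \emph{run} is a word over $\Sigma$. It is \emph{legal} if, in each prefix, every $m\in I$ occurs at least as often as the responses in $\iota^{-1}(m)$ taken together. The number of \emph{pending} calls of a legal run is its number of invocations minus its number of responses. Its \emph{width} is the largest number of pending calls in a prefix. A run is \emph{quiescent} if it is legal and has no pending call.

For $u=a_1\dots a_n\in A^*$ we write $\seq{u}$ for the sequential run $\iota(a_1)a_1\dots\iota(a_n)a_n$. A \emph{specification} is a language $L\subseteq A^*$, in which $u$ stands for $\seq{u}$. A regular specification is given by a nondeterministic finite automaton (FA) $\calS$ without $\varepsilon$-transitions. The size of an automaton includes the size of its alphabet.

\begin{definition}
A \emph{VASS} with $d$ counters has a finite set of states, an initial state, a set of final states, and finitely many transitions $(q,e,\delta,q')$, where $e$ is a letter or $\varepsilon$ and $\delta\in\ints^d$. Such a transition reads $e$ and leads from $(q,x)$ to $(q',x+\delta)$, provided that $x,x+\delta\in\nat^d$. The language $L(\calV)$ of a VASS $\calV$ consists of the words read on paths from the initial state to a final state that begin and end with all counters zero.
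\end{definition}

An \emph{implementation} is a VASS $\calQ$ over $\Sigma$. Following \cite{DH15}, we impose correctness conditions on its quiescent runs, that is, on the quiescent words in $L(\calQ)$. Two kinds of implementation are of particular interest.

A \emph{finite-state implementation} has no counters and accepts only quiescent words. This is the setting of \cite{DH15}. We assume that each state $q$ lies on an accepting path. All paths from the initial state to $q$ then have the same number of pending calls, because they have a common accepting continuation. We call $q$ quiescent if this number is zero. Since $q$ is reached by a simple path, the width of every accepted run is less than the number of states.

A \emph{library} has a shared variable with finitely many values, and a finite set of local states, some of which are \emph{idle}. Any number of processes start in a designated idle state. A step $(g,\ell)\xrightarrow{e}(g',\ell')$, with $e\in\Sigma\cup\{\varepsilon\}$, atomically changes the shared value from $g$ to $g'$ and the state of one process from $\ell$ to $\ell'$. A process leaves the idle states exactly when it issues an invocation, and re-enters them exactly when it issues a response, which must answer that invocation.

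A library becomes a VASS by the usual counting construction \cite{GS92}. The state holds the shared value, and each local state has a counter. A step decrements the counter of $\ell$ and then increments that of $\ell'$. Silent transitions create processes in the starting state and discard idle processes, and every shared value is final. This VASS accepts precisely the quiescent runs that the library has with some number of processes.

\subsection{Counter systems and arithmetic}

ACKERMANN is the class of problems solvable in time $\mathrm{Ack}(p(n))$ for some primitive recursive $p$ \cite{Schmitz16}. It is closed under complement and under primitive recursive reductions. An Ackermann-hard problem has no primitive recursive algorithm. A \emph{VASS with one zero test} is a VASS whose transitions may also test one designated counter for zero, any number of times.

\begin{fact}\label{fact:vass}
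Non-emptiness (equivalently, reachability) is Ackermann-hard for VASS \cite{CO21,Leroux21}. For VASS with one zero test it is decidable \cite{Reinhardt08} and in ACKERMANN \cite{GCL25}.
\end{fact}

The \emph{Parikh vector} of a word counts the occurrences of each letter. A \emph{linear set} has the form $c_0+\nat c_1+\dots+\nat c_r$, where the $c_j$ are vectors of natural numbers. Variables of Presburger formulas range over $\nat$, and we allow congruences modulo constants as atoms.

\begin{fact}\label{fact:pa}
\begin{enumerate}
\item[(a)] The solution set of a Presburger formula is a finite union of linear sets, computable in primitive recursive time \cite{GS66,Oppen78}.
\item[(b)] The Parikh vectors of the words accepted by an FA are defined by an existential formula computable in polynomial time \cite{VSS05}.
\item[(c)] An existential formula can be converted in exponential time into an equivalent quantifier-free formula \cite{HKMMZ24}.
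\item[(d)] Satisfiability of existential formulas is in NP \cite{BT76}.
\end{enumerate}
\end{fact}

\section{Quiescent consistency}
\label{sec:qc}

\subsection{Allowable behaviours}

A \emph{block} is a non-empty quiescent run with no non-empty proper quiescent prefix. (Blocks are called end-to-end quiescent in \cite{DH15}.) Cutting a quiescent run at all of its quiescent points writes it uniquely as a sequence of blocks. For a word $\sigma$ over $\Sigma$, let $\psi(\sigma)\in\nat^A$ count the responses in $\sigma$.

\begin{definition}\label{def:qc}
A sequence $v_1,\dots,v_n$ of vectors in $\nat^A$ is \emph{feasible} for $L$ if there are words $u_i\in A^*$ with $\psi(u_i)=v_i$ and $u_1\dots u_n\in L$. A quiescent run with blocks $\sigma_1,\dots,\sigma_n$ is \emph{allowed} by $L$ under quiescent consistency if $\psi(\sigma_1),\dots,\psi(\sigma_n)$ is feasible. An implementation is \emph{correct} if all of its quiescent runs are allowed.
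\end{definition}

The responses of a block determine its multiset of invocations, so this agrees with the definition in \cite{DH15}, where all events of a block are permuted.\footnote{If responses do not record the argument of the call, one can let $\psi$ count all events and read $\calS$ over $\Sigma$. The upper bounds of Section~\ref{sec:correctness} are unaffected.}

\begin{example}
Let $\Put_a$ and $\Get_a$ denote the insertion and the removal of the value $a$ in a queue. The run
\[
\iota(\Get_1)\ \seq{\Put_1\,\Put_2\,\Get_2}\ \Get_1
\]
is a single block, and is allowed because of the word $\Put_1\Put_2\Get_1\Get_2$. The run $\seq{\Put_1\Put_2\Get_2\Get_1}$ has the same responses in the same order, but it has four blocks and is not allowed.
\end{example}

The next lemma shows that, when searching for a violation, we may overlook some quiescent points.

\begin{lemma}\label{lem:coarse}
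A quiescent run is not allowed by $L$ iff it can be written as $\tau_1\dots\tau_n$, where each $\tau_i$ is quiescent and $\psi(\tau_1),\dots,\psi(\tau_n)$ is infeasible.
\end{lemma}
\begin{proof}
If the run is not allowed, take its blocks. Conversely, each $\tau_i$ is a concatenation of consecutive blocks. If the run were allowed, then concatenating the corresponding words of Definition~\ref{def:qc} would show that $\psi(\tau_1),\dots,\psi(\tau_n)$ is feasible.
\end{proof}

\subsection{Monitors}

A monitor reads one whole vector at each step. It has counters, from which it can withdraw and into which it can deposit, but it learns their exact values only at the start and at the end.

\begin{definition}
A \emph{monitor} with $h$ counters has finitely many states $r$, each with Presburger formulas $\alpha_r(x)$ and $\omega_r(x)$, and finitely many transitions $(r,\varphi,r')$, where $\varphi(v,y,z)$ is a Presburger formula. Here $v$ ranges over $\nat^A$ and $x,y,z$ range over $\nat^h$. The transition can read $v$ and lead from $(r,x)$ to $(r',x-y+z)$ whenever $\varphi(v,y,z)$ holds and $y\le x$. A sequence of vectors is accepted if it can be read from some $(r,x)$ satisfying $\alpha_r(x)$ to some $(r',x')$ satisfying $\omega_{r'}(x')$. A \emph{monitor for $L$} accepts exactly the sequences that are infeasible for $L$.
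\end{definition}

Comparisons and minima of vectors are always taken componentwise. The sets accepted by monitors are closed under union: give the monitors the same number of counters and take their disjoint union.

\begin{lemma}\label{lem:regmon}
From an FA $\calS$ one can compute, in exponential time, a monitor for $L(\calS)$ with no counters.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:pa}(b), there is an existential formula $\theta_{s,s'}(v)$ stating that $\calS$ has a path from $s$ to $s'$ with Parikh vector $v$. The states of the monitor are the sets $T$ of states of $\calS$. From $T$ to $T'$ there is a transition with formula
\[
\varphi_{T,T'}(v)\;=\;\bigwedge_{s\in T}\ \bigwedge_{s'\notin T'}\neg\theta_{s,s'}(v).
\]
The monitor starts in $\{s_0\}$, where $s_0$ is the initial state of $\calS$, and accepts in the sets that contain no final state.

Let $R_i$ be the set of states reachable from $s_0$ by a word $u_1\dots u_i$ with $\psi(u_j)=v_j$ for all $j\le i$. By induction, each path $T_0,\dots,T_n$ of the monitor on $v_1,\dots,v_n$ satisfies $T_i\supseteq R_i$. Moreover, $R_0,\dots,R_n$ is such a path. So the monitor accepts iff $R_n$ contains no final state, which is infeasibility.
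\end{proof}

\section{The correctness problem}
\label{sec:correctness}

We first determine the complexity of correctness with no limit on the number of processes. We then consider what happens when a limit is supplied, and when the implementation is given a zero test.

\subsection{Lower bound for unboundedly many processes}

We reduce from non-emptiness of a VASS $\calV$, ignoring its labels. By splitting transitions, we may assume that each of them increments or decrements one counter by one. Add a new counter, a new initial state whose only transition increments it and enters the old initial state, and a new unique final state, entered from the old final states by decrementing it. Call a path from the initial state with zero counters \emph{closed} if it is non-empty and ends with zero counters. Then $\calV$ is non-empty iff it has a closed path, and the counters are not all zero at any intermediate point of a closed path. As in \cite{BEEH13}, we represent counter values by pending calls.

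\begin{lemma}\label{lem:hard}
Let $L$ be any fixed prefix-closed specification with $\varepsilon\in L$ and $L\neq A^*$. Correctness with respect to $L$ is Ackermann-hard.
\end{lemma}
\begin{proof}
Choose a word $ua\notin L$ with $a\in A$. The implementation reads $\seq{u}$ and then behaves as $\calV$, with each increment labelled $\iota(a)$ and each decrement labelled $a$. It has a quiescent run iff $\calV$ has a closed path. Any such run consists of $\seq{u}$ followed by one block with responses $a^n$, for some $n\ge1$. It is not allowed, because $ua^n\notin L$. Hence the implementation is correct iff $\calV$ is empty, and Fact~\ref{fact:vass} applies.
\end{proof}

In this reduction, calls may be unable to return. The next result shows that hardness does not depend on this. The \emph{test-and-set} specification has one invocation and the language $\{\varepsilon\}\cup\win\,\lose^*$.

\begin{lemma}\label{lem:waitfree}
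Correctness with respect to test-and-set is Ackermann-hard for libraries with one idle state in which each call makes at most two accesses to the shared variable and never blocks.
\end{lemma}
\begin{proof}
The shared variable holds a state of $\calV$, at first the initial one, or the value $\won$. At either of its accesses, a call that finds $\won$ goes on to return $\lose$. Suppose instead that it finds a state $q$.
\begin{itemize}
\item At its first access, the call takes some incrementing transition from $q$, stores the target state, and remembers which counter was incremented.
\item At its second access, it takes some transition from $q$ that decrements the remembered counter, stores the target state, and goes on to return $\lose$.
\item If the required transition does not exist, it stores $\won$ and goes on to return $\win$.
\end{itemize}
At most one call wins. Until $\won$ is stored, the accesses follow a path of $\calV$, on which the value of a counter is the number of calls that remember it and are between their two accesses.

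Consider the first block of a non-empty quiescent run. If $\won$ is stored during this block, then the block contains the only response $\win$, and the run is allowed. Otherwise every call of the block has taken two transitions of $\calV$, so $\calV$ has a closed path. Conversely, given a closed path, start a new call for each increment and complete a suitable waiting call for each decrement. This gives a non-empty quiescent run without $\win$, which is not allowed.
\end{proof}

\subsection{Upper bound for unboundedly many processes}

The algorithm of \cite{DH15} enumerates the states that the implementation can occupy at quiescent points. A VASS may have infinitely many such configurations, so we instead run the implementation and the monitor together. At every cut we must check that no call is pending, that the monitor has read exactly the right vector, and that its counters have been updated in full. All three checks occur at the same moment, so one zero test can make them all.

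\begin{lemma}\label{lem:product}
Given an implementation $\calQ$ and a monitor $\calM$ for $L$, one can compute, in primitive recursive time, a VASS with one zero test that is non-empty iff $\calQ$ is not correct with respect to $L$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:pa}(a), a VASS can \emph{generate} an arbitrary solution of a formula of $\calM$. It chooses one of the linear sets $c_0+\nat c_1+\dots+\nat c_r$, takes a transition for $c_0$, and then takes loops for $c_1,\dots,c_r$. In this way each component of the solution can be added to, or subtracted from, a chosen counter.

Our VASS stores a state of $\calQ$ and a state $r$ of $\calM$. It has the counters of $\calQ$ and the following further counters:
\begin{itemize}
\item $p\in\nat^I$, for the pending calls;
\item $b\in\nat^A$, for the responses since the last cut;
\item $x\in\nat^h$, for the counters of $\calM$, and a temporary store $x'\in\nat^h$;
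\item the tested counter $g$, which every transition updates so that it equals the sum of all entries of $p$, $b$ and $x'$.
\end{itemize}
It begins by choosing $r$ and adding a solution of $\alpha_r$ to $x$, with $\calQ$ in its initial state. It then performs the following two actions, any number of times and in any order.

\emph{Simulate.} Take a transition of $\calQ$. If it reads $m\in I$, increment $p(m)$. If it reads $a\in A$, decrement $p(\iota(a))$ and increment $b(a)$.

\emph{Cut.} Choose a transition $(r,\varphi,r')$ of $\calM$. Generate a solution $(v,y,z)$ of $\varphi$, subtracting $v$ from $b$, subtracting $y$ from $x$, and adding $z$ to $x'$. Next, move any number of units from the counters $x'$ to the corresponding counters $x$. Finally, test that $g=0$ and replace $r$ by $r'$.

Between actions, if $\calQ$ is in a final state, the VASS may subtract a solution of $\omega_r$ from $x$ and enter its own final state.

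The counters $p$ ensure that the simulated run is legal. Between actions, $x'=0$. While a cut generates $(v,y,z)$, the counters $b$ and $x$ only decrease, so generation can be completed iff $v\le b$ and $y\le x$ held at the start of the cut. The test then succeeds iff no call is pending, $v$ was exactly $b$, and all of $z$ has been moved to $x$. Thus a cut can be completed exactly when the factor $\tau$ simulated since the previous cut is quiescent and the chosen transition of $\calM$ can read $\psi(\tau)$. Its possible effects on $(r,x)$ are those of that transition.

Acceptance requires all counters to be zero. This says that $\calQ$ accepts, that $\omega_r(x)$ held, and that no event followed the last cut. So the VASS is non-empty iff some word of $L(\calQ)$ has a factorisation into quiescent runs whose vectors are accepted by $\calM$. Lemma~\ref{lem:coarse} completes the proof.
\end{proof}

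We can now prove the main result.

\begin{theorem}\label{thm:main}
For VASS implementations and regular specifications, the correctness problem for quiescent consistency is decidable and Ackermann-complete. The same holds for libraries with an unbounded number of processes.
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:regmon} and~\ref{lem:product} and Fact~\ref{fact:vass}. The lower bound is Lemma~\ref{lem:waitfree}.
\end{proof}

\subsection{Upper bound for a given number of processes}

A library with a given number of processes is a finite-state implementation of exponential size. Applying the coNEXPTIME bound of \cite{DH17} directly would therefore cost a second exponential. This is avoided by accounting separately for the implementation and the specification.

\begin{proposition}\label{prop:finite}
For a finite-state implementation $\calQ$ and an FA $\calS$, incorrectness can be decided in nondeterministic time $|\calQ|^{O(1)}\,2^{|\calS|^{O(1)}}$.
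\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:coarse} and~\ref{lem:regmon}, $\calQ$ is incorrect iff there are pairs $(q_0,T_0),\dots,(q_n,T_n)$, each consisting of a quiescent state of $\calQ$ and a state of the monitor, with the following properties. Both components of the first pair are initial, both components of the last pair are accepting, and for each $i\ge1$ some word $\tau$ leading from $q_{i-1}$ to $q_i$ satisfies $\varphi_{T_{i-1},T_i}(\psi(\tau))$. As in \cite{DH15}, we may assume that no pair repeats, so $n<|\calQ|2^{|\calS|}$ and we can guess the sequence.

By Fact~\ref{fact:pa}(c), each $\theta_{s,s'}$, and hence each $\varphi_{T,T'}$, can be made quantifier-free in time $2^{|\calS|^{O(1)}}$. By Fact~\ref{fact:pa}(b), the existence of $\tau$ is then expressed by an existential formula of size $|\calQ|^{O(1)}+2^{|\calS|^{O(1)}}$. We verify these $n$ formulas using Fact~\ref{fact:pa}(d).
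\end{proof}

\begin{corollary}\label{cor:cutoff}
Correctness of a library with $k$ processes with respect to an FA is in coNEXPTIME, even when $k$ is given in binary. However, no primitive recursive function of the size of a library bounds the number of processes needed to expose a violation of test-and-set.
\end{corollary}
\begin{proof}
A library with $m$ shared values and $\ell$ local states has at most $m(k+1)^\ell$ counted configurations with $k$ processes. These are the states of a finite-state implementation, final when all processes are idle, to which Proposition~\ref{prop:finite} applies. A primitive recursive bound on the necessary $k$ would therefore give a primitive recursive algorithm, contradicting Lemma~\ref{lem:waitfree}.
\end{proof}

\subsection{Implementations with a zero test}

One might hope that correctness is decidable for every counter model whose reachability problem is decidable. The following result refutes this, and also rules out pushdown implementations.

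\begin{theorem}\label{thm:zero}
There is a fixed prefix-closed regular specification for which correctness is undecidable when the implementation has a single counter that it can test for zero, even if all runs have width at most two.
\end{theorem}
\begin{proof}
We reduce from the halting problem for deterministic two-counter machines started with zero counters \cite{Minsky67}. Encode the counter values $(x,y)$ by $n=2^x3^y$. An instruction either multiplies $n$ by $2$ or $3$, or tests divisibility by $2$ or $3$ and divides if possible. An automaton whose counter holds $n$ can therefore empty that counter while producing $n'$ copies of a fixed word, where $n'$ is the next code, and can determine the next instruction. For a divisibility test, it guesses the outcome and checks it while counting down.

Let $A=\{a,b,g,h,\#\}$. The implementation sets its counter to $1$. For each instruction it produces
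\[
\seq{\#}\ \iota(g)\ \seq{a^{n'}b^m}\ g,
\]
emptying the counter during the calls $a$, and incrementing it at each of a guessed number $m\ge1$ of calls $b$. At the halting instruction it produces $\seq{\# h}$, empties the counter and accepts. The simulation is faithful when $m=n'$ at every step.

With $B=A\setminus\{h\}$, take the prefix-closed specification
\[
L\;=\;B^*\ \cup\ B^*\,\#\,(ab)^*(a^+\cup b^+)\,g\,\#\,A^*.
\]
Every accepted run contains $h$. Each call $\#$ is a block of its own, and between two consecutive calls $\#$ lies one block with responses $a^{n'}b^mg$. Hence the run is allowed iff $m\ne n'$ at some step. The implementation is therefore incorrect iff the machine halts.
\end{proof}

\section{Correctness for queues and stacks}
\label{sec:containers}

Lemma~\ref{lem:product} applies to any specification that has a monitor. We now construct monitors for two specifications that are not regular. Let $D$ be a non-empty finite set of values, and let $A$ consist of $\Put_a$ and $\Get_a$ for $a\in D$, together with $\Get_\bot$. The \emph{queue} and the \emph{stack} are the sets of words that can be executed on an initially empty container of unlimited capacity. Here $\Put_a$ inserts $a$, and $\Get_a$ removes the oldest element (queue) or the newest element (stack), which must be $a$. The response $\Get_\bot$ requires the container to be empty. Omitting $\Get_\bot$ gives the blocking versions.

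\subsection{Feasible sequences}

Fix $v_1,\dots,v_n\in\nat^A$. For $0\le i\le n$, let $P_i,G_i\in\nat^D$ count the values put and the values got in $v_1+\dots+v_i$. Define
\[
c_i=P_i-G_i\quad(0\le i\le n),\qquad\qquad m_i=P_{i-1}-G_i\quad(1\le i\le n).
\]
Thus $c_i$ counts the contents after $v_i$, and $m_i$ counts what would remain if the removals of $v_i$ came before its insertions. Call $i$ \emph{marked} if $v_i(\Get_\bot)>0$. For $w\in D^*$, write $[w]$ for its Parikh vector. We use four conditions.
\begin{itemize}
\item[(C)] $c_i\ge0$ for all $i$.
\item[(E)] $m_i\le0$ for all marked $i$.
\item[(Q)] For all $i$ and $j$, either $P_i\le G_j$ or $G_j\le P_i$.
\item[(S)] For all $0\le i<j\le n$, there is an $l$ with $i<l\le j$ and $m_l\le\min_{i\le t\le j}c_t$.
\end{itemize}
Suppose that $u_1\dots u_n$ witnesses feasibility for either container. Then (C) is immediate. Moreover, the contents $w$ at any instant of $u_l$, including its two ends, satisfy
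\begin{equation}\label{eq:low}
[w]\ge P_{l-1}-G_l=m_l.
\end{equation}
Taking $w=\varepsilon$ gives (E).

\begin{lemma}\label{lem:queue}
The sequence is feasible for the queue iff {\rm(C)}, {\rm(E)} and {\rm(Q)} hold.
\end{lemma}
\begin{proof}
In a queue, the word of values removed is a prefix of the word of values inserted. So all $P_i$ and $G_j$ are Parikh vectors of prefixes of one word, which gives (Q).

Conversely, the $P_i$ and the $G_j$ both increase with their index. By (Q) and (C), together they form a chain with greatest element $P_n$. There is therefore a word $w$ with $[w]=P_n$ that has a prefix for each vector of the chain. We insert and remove values in the order of $w$. For unmarked $i$, let $u_i$ insert values up to the prefix for $P_i$, and then remove values up to the prefix for $G_i$. This is possible by (C). For marked $i$, (C) and (E) give $G_{i-1}\le P_{i-1}\le G_i\le P_i$. In this case $u_i$ first removes values up to $P_{i-1}$, which empties the queue. It then performs all of its $\Get_\bot$ operations, inserts up to $P_i$, and removes up to $G_i$.
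\end{proof}

\begin{lemma}\label{lem:stack}
The sequence is feasible for the stack iff {\rm(C)}, {\rm(E)} and {\rm(S)} hold.
\end{lemma}
\begin{proof}
We write stack contents from bottom to top. Suppose that the sequence is feasible, and let $i<j$. Among the instants from the start of $u_{i+1}$ to the end of $u_j$, choose one at which the stack is lowest. Say that it belongs to $u_l$, with $i<l\le j$, and has contents $w$. Then $w$ is a prefix of the contents throughout this period, so $[w]\le c_t$ for $i\le t\le j$. With \eqref{eq:low}, this gives (S).

For the converse, write $\mu_{ij}=\min_{i\le t\le j}c_t$. We prove the following claim by induction on $j-i$.
\begin{quote}
If $i\le j$ and $[w]\le\mu_{ij}$, there are words $w_i,\dots,w_j$ extending $w$ such that $[w_t]=c_t$ for $i\le t\le j$ and, for $i<l\le j$, the words $w_{l-1}$ and $w_l$ have a common prefix $z_l$ with $[z_l]\ge m_l$.
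\end{quote}
Extend $w$ to a word $w'$ with $[w']=\mu_{ij}$. If $i=j$, take $w_i=w'$. Otherwise choose $l$ by (S), put $z_l=w'$, and apply the induction hypothesis with $w'$ to the intervals from $i$ to $l-1$ and from $l$ to $j$. Their minima are at least $\mu_{ij}$, so the claim follows.

By (C), the claim applies with $i=0$, $j=n$ and $w=\varepsilon$. For marked $l$, (E) lets us replace $z_l$ by $\varepsilon$. Let $u_l$ pop from $w_{l-1}$ down to $z_l$, perform any $\Get_\bot$ operations of $v_l$, and push up to $w_l$. This uses $c_{l-1}-[z_l]$ of the $c_{l-1}-m_l$ removals in $v_l$, and $c_l-[z_l]$ of its $c_l-m_l$ insertions. The unused removals and the unused insertions are both counted by $[z_l]-m_l\ge0$. We append them to $u_l$ in pairs $\Put_a\Get_a$. Then $\psi(u_l)=v_l$, and $u_1\dots u_n$ can be executed on the stack.
\end{proof}

\subsection{Deciding correctness}

\begin{lemma}\label{lem:contmon}
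Monitors for the queue and for the stack can be computed from $D$ in exponential time.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:queue} and~\ref{lem:stack}, it suffices to recognise the failure of each condition. For (C), (E) and (Q), the monitor has two groups of counters, initially zero. It accumulates insertions in one and removals in the other, and chooses when to stop each accumulation. It ends with $P_i$ and $G_j$, which its final formula compares. For (C), its states enforce $i=j$. For (E), they enforce that $j=i+1$ and that $j$ is marked.

Condition (S) fails for $i<j$ iff there are $x_i,\dots,x_j\in\nat^D$ such that
\begin{enumerate}
\item[(i)] $x_l-x_{l-1}=c_l-c_{l-1}$ for $i<l\le j$;
\item[(ii)] each value $a$ has an index $t_a$ with $i\le t_a\le j$ and $x_{t_a}(a)=0$;
\item[(iii)] each $l$ with $i<l\le j$ has a value $a$ with $x_{l-1}(a)>v_l(\Get_a)$.
\end{enumerate}
Indeed, (i), (ii) and non-negativity say exactly that $x_t=c_t-\mu_{ij}$. Since $m_l(a)=c_{l-1}(a)-v_l(\Get_a)$, (iii) then says that $m_l\not\le\mu_{ij}$ for each $l$.

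To check (i) and (iii), the monitor starts with arbitrary counters $x_i$ and guesses $i$ and $j$ as it reads. Outside the steps $i<l\le j$ it leaves its counters alone. In those steps it uses the formula
\[
\bigwedge_{a\in D}\bigl(z(a)+v(\Get_a)=y(a)+v(\Put_a)\bigr)\ \wedge\ \bigvee_{a\in D}\bigl(y(a)>v(\Get_a)\bigr).
\]
As $y\le x_{l-1}$, any such step satisfies (i) and (iii). Conversely, if (i) and (iii) hold, the monitor can choose $y=x_{l-1}$ and $z=x_l$.

To check (ii), we give each value $a$ two counters. The first starts with the arbitrary value and the second starts at zero. The monitor guesses $t_a$, uses the first counter in steps $l\le t_a$, and uses the second in later steps. Its state records which values have switched. The final formula requires all first counters to be zero. The first counter of $a$ is untouched after step $t_a$, so this verifies $x_{t_a}(a)=0$. It also ensures that the second counter took over with the correct value.
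\end{proof}

\begin{theorem}\label{thm:containers}
For VASS implementations, correctness with respect to the queue and correctness with respect to the stack are both Ackermann-complete, whether $D$ is fixed or is part of the input.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:contmon} and~\ref{lem:product} and Fact~\ref{fact:vass} give the upper bound. Lemma~\ref{lem:hard} gives the lower bound.
\end{proof}

Finiteness of $D$ can be replaced by the standard hypothesis of data independence \cite{Wolper86}. Take $D=\nat$. A set $R$ of quiescent runs is \emph{data independent} if it is closed under renaming values by arbitrary maps $\nat\to\nat$, and each of its runs is a renaming of a run in $R$ in which no value is put twice.

\begin{proposition}\label{prop:data}
Let $R$ be data independent. If some run in $R$ is not allowed by the queue (respectively, the stack), then there is such a run in $R$ with values in $\{0,1,2\}$.
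\end{proposition}
\begin{proof}
A renaming of an allowed run is allowed. So $R$ contains a run that is not allowed and puts no value twice. It has finitely many values, and Lemmas~\ref{lem:queue} and~\ref{lem:stack} apply to its blocks. A failure of (C), (E) or (Q) is witnessed by at most two values. Rename these to $1$ and $2$, and all others to $0$.

It remains to treat a stack run for which (C) holds and (S) fails for some $i<j$. For each $l$ with $i<l\le j$, choose $a_l$ with $m_l(a_l)>\mu_{ij}(a_l)$. Necessarily $m_l(a_l)=1$ and $\mu_{ij}(a_l)=0$. Thus $a_l$ is put before block $l$ and is got at most once, after block $l$. In particular, $m_t(a_l)\ge0$ for every $t$. The indices $t$ with $c_t(a_l)=1$ form an interval, so $c_i(a_l)=0$ or $c_j(a_l)=0$.

Rename the chosen values with $c_i(a_l)=0$ to $1$, the other chosen values to $2$, and all remaining values to $0$. After renaming, $c_i(1)=c_j(2)=0$, and each $l$ with $i<l\le j$ has $m_l(1)\ge1$ or $m_l(2)\ge1$. So (S) still fails.
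\end{proof}

Theorem~\ref{thm:containers} therefore decides correctness over an infinite set of values for every data-independent implementation whose runs over three values are given by a VASS.

\section{Quantitative quiescent consistency}
\label{sec:qqc}

Quantitative quiescent consistency (QQC) lies between linearizability and quiescent consistency. It limits the amount of reordering by the number of pending calls. We take the counting characterisation of Jagadeesan and Riely \cite{JR14} as the definition and, as before, apply it to quiescent runs.

\begin{definition}
A quiescent run $\sigma$ with $n$ responses is \emph{allowed by $L$ under QQC} if its responses can be numbered $1,\dots,n$ so that, in this order, they spell a word of $L$, and response number $j$ is preceded in $\sigma$ by at least $j$ invocations.
\end{definition}

We need an operational form of this definition, similar to the speculative proxy of \cite{JR14}. Let $u=a_1\dots a_n$ and let $\sigma$ be a quiescent run with $n$ invocations. Read $\sigma$ from left to right while maintaining a multiset of responses, the \emph{pool}, which is initially empty. The $j$th invocation adds $a_j$ to the pool. Each response removes a copy of itself. We say that $u$ \emph{serves} $\sigma$ if no removal fails. In that case the pool is empty at the end, so $\psi(u)=\psi(\sigma)$.

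\begin{lemma}\label{lem:pool}
A quiescent run is allowed by $L$ under QQC iff some word of $L$ serves it.
\end{lemma}
\begin{proof}
Given a numbering, let $u$ be the word that it spells. Response number $j$ can remove the copy added by the $j$th invocation, which precedes it. Conversely, if $u$ serves the run, give each response the index of the invocation that added the copy it removes.
\end{proof}

\section{Correctness for quantitative quiescent consistency}
\label{sec:qqc-correctness}

In this section, ``allowed'' and ``correct'' refer to QQC.

\subsection{Using the pool as a set of counters}

Both of our lower bounds make the specification use the pool as a set of counters. The difficulty is that the specification chooses only what enters the pool, while the run decides what leaves it. We therefore let the run remove one letter for every counter in every round. The specification then changes a counter by supplying zero, one or two copies of its letter. A filler letter keeps the size of the pool constant.

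Call a VASS \emph{real-time} if it has no $\varepsilon$-transitions and all its updates lie in $\{-1,0,1\}^d$. Let $\calV$ be a real-time VASS over an alphabet $\Gamma$. Take $A=\Gamma\cup\{s,t_1,\dots,t_d,\$\}$, where the added letters are new, with a separate invocation for each response. For $\gamma\in\Gamma$, $w=\gamma_1\dots\gamma_n\in\Gamma^*$ and $k\ge1$, define
\[
R(\gamma)=\gamma\ t_1s\ t_2s\ \dots\ t_ds,\qquad\qquad
\sigma(k,w)=\iota(s)^k\ \seq{R(\gamma_1)\dots R(\gamma_n)\,\$}\ s^k.
\]
Thus $k$ long calls surround $n$ rounds of sequential calls, and the width is $k+1$. For a transition $\tau=(q,\gamma,\delta,q')$, let $E(\tau)=\gamma\,e_1\dots e_d$, where
\[
e_i=t_it_i\ \text{ if }\delta(i)=1,\qquad e_i=t_is\ \text{ if }\delta(i)=0,\qquad e_i=ss\ \text{ if }\delta(i)=-1.
\]
Let $L_\calV$ consist of all prefixes of the words
\begin{equation}\label{eq:spec}
s^m\,E(\tau_1)\dots E(\tau_r)\,\$,
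\end{equation}
where $m\ge0$ and $\tau_1\dots\tau_r$ leads from the initial state of $\calV$ to a final state, with counters ignored. An FA for $L_\calV$ can be computed in polynomial time.

\begin{lemma}\label{lem:simulation}
If $\sigma(k,w)$ is allowed by $L_\calV$, then $w\in L(\calV)$. Conversely, if $\calV$ accepts $w$ on a path on which no counter exceeds $B$, and $k\ge dB$, then $\sigma(k,w)$ is allowed by $L_\calV$.
\end{lemma}
\begin{proof}
A word of $L_\calV$ that serves $\sigma(k,w)$ contains $\$$, so it has the full form \eqref{eq:spec}. Counting letters of $\Gamma$ gives $r=n$, and comparing lengths gives $m=k$. We examine the pool for an arbitrary word of this form with $r=n$ and $m=k$.

The first $k$ invocations add $k$ copies of $s$. The calls of round $j$ add the letters of $E(\tau_j)$, one each. As long as no removal has failed, the pool has no letter of $\Gamma$ at the start of a round, since each round adds one such letter and removes one. So the removal of $\gamma_j$ succeeds iff $\tau_j$ reads $\gamma_j$.

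Let $\delta$ be the update of $\tau_j$. The two calls $\seq{t_is}$ in round $j$ change the number of copies of $t_i$ by $\delta(i)$, and the number of copies of $s$ by $-\delta(i)$. They fail in exactly two situations: when $\delta(i)=-1$ and the pool has no $t_i$, and when $\delta(i)=1$ and the pool has no $s$.

Suppose that no removal fails. After round $j$, the numbers of copies of $t_1,\dots,t_d$ are the counter values after $\tau_1\dots\tau_j$, which are therefore non-negative. After round $n$ they are zero, because the pool ends empty and no further $t_i$ is removed. So $\tau_1\dots\tau_n$ accepts $w$.

For the converse, take the given accepting path and $m=k$. The first situation cannot arise, because its counters are non-negative. Just before a pair of calls with $\delta(i)=1$, the pool has $k$ letters, all in $\{s,t_1,\dots,t_d\}$. There are at most $B-1$ copies of $t_i$ and at most $B$ copies of each other $t_{i'}$. Since $dB-1<k$, a copy of $s$ is available. After round $n$ the pool is $s^k$, so the remaining removals succeed. Lemma~\ref{lem:pool} now gives both statements.
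\end{proof}

\subsection{Unboundedly many processes}

\begin{theorem}\label{thm:qqc-undec}
There is a fixed prefix-closed regular specification for which correctness under QQC is undecidable for libraries with an unbounded number of processes.
\end{theorem}
\begin{proof}
Let $\Gamma=\{\mathsf{inc}_c,\mathsf{dec}_c,\mathsf{zero}_c\mid c=1,2\}$. Call a word \emph{faulty} if executing it from zero counters leads to an error, namely $\mathsf{dec}_c$ when counter $c$ is zero, or $\mathsf{zero}_c$ when it is positive.

A fixed real-time VASS $\calV$ with one counter accepts exactly the faulty words. It guesses $c$ and copies the increments and decrements of $c$, except that it may skip increments, remembering whether it has done so. It may stop copying just before a letter $\mathsf{dec}_c$ if it has skipped nothing, or just before a letter $\mathsf{zero}_c$ if it has skipped something. It then reads the remainder without updates and ends in a final state. If it accepts, its counter was zero when it stopped. Unless an error had already occurred, the value of $c$ was then the number of skipped increments, so the next letter is an error. Conversely, suppose that the first error concerns $c$ and occurs at value $x$. Then $\calV$ accepts by skipping, for each $y<x$, the last increment from $y$ to $y+1$ before that error.

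Given a two-counter machine, let $K\subseteq\Gamma^*$ be the regular set of labels of paths in its control graph from the start to the halting instruction. The machine fails to halt from zero counters iff $K\subseteq L(\calV)$.

We build a library whose non-empty quiescent runs are the $\sigma(k,w)$ with $w\in K$ and $k\ge\max(1,|w|)$. Its shared variable dictates the order of events and stores the state of an FA for $K$. First, one or more long calls are invoked, and each enters a local state \emph{fresh}. Before each round, some fresh call must silently move to a local state \emph{spent}, which enforces $k\ge|w|$. After the response $\$$, and only then, the long calls can return. No further call can start.

The empty run is allowed by $L_\calV$, and the counter of $\calV$ never exceeds $|w|$ while it reads $w$. By Lemma~\ref{lem:simulation}, the library is correct iff $K\subseteq L(\calV)$.
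\end{proof}

\subsection{Finite-state implementations}

\begin{lemma}\label{lem:qqc-upper}
For a finite-state implementation $\calQ$ whose runs have width at most $k$, and an FA $\calS$, correctness under QQC can be decided in space polynomial in $|\calQ|$ and $|\calS|\,(|A|+1)^k$.
\end{lemma}
\begin{proof}
The size of the pool always equals the number of pending calls. Construct an FA whose states are pairs of a state of $\calS$ and a pool of size at most $k$. There are at most $(|A|+1)^k$ such pools. The FA starts in the initial state of $\calS$ with the empty pool. On an invocation, it follows any transition of $\calS$ and adds its letter to the pool. On a response, it removes that letter from the pool. It accepts in a final state of $\calS$ with the empty pool. By Lemma~\ref{lem:pool}, $\calQ$ is correct iff this FA accepts every word of $L(\calQ)$. Inclusion between FAs is decidable in space polynomial in their sizes.
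\end{proof}

\begin{lemma}\label{lem:qqc-lower}
Correctness under QQC is EXPSPACE-hard for finite-state implementations and prefix-closed regular specifications.
\end{lemma}
\begin{proof}
Fix a deterministic one-tape Turing machine that decides an EXPSPACE-complete language in exponential space. Given an input $x$, choose $n\ge\max(1,|x|)$, polynomial in $|x|$, such that the machine stays within its first $2^n$ cells. Put $N=n+2^n$. Write configurations as words of length $N$, with the state attached to the scanned symbol. Write the computation as the infinite word $\#C_0\#C_1\#\cdots$, repeating the halting configuration. There is a fixed function $f$ such that, for each $p\ge2$, the letter at position $p+N+1$ is $f$ applied to the letters at positions $p-1$, $p$ and $p+1$.

Let $\bar x$ be the first $n+1$ letters of $C_0$ and let $\square$ be the blank. Let $K$ be the set of words that have a prefix in $\#\bar x\square^*\#$ and contain a letter carrying the accepting state. It has an FA of polynomial size. Call $w=w_1w_2\dots$ in $K$ \emph{faulty} if
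\begin{enumerate}
\item[(i)] the number of letters between its first two symbols $\#$ is not $N$; or
\item[(ii)] $w_{p+N+1}\ne f(w_{p-1},w_p,w_{p+1})$ for some $p\ge2$ with $p+N+1\le|w|$.
\end{enumerate}
By induction on positions, a word of $K$ is not faulty iff it is a prefix of the computation. So the machine rejects $x$ iff every word of $K$ is faulty.

We construct a real-time VASS $\calV$ that accepts a word of $K$ iff it is faulty. It has $2n$ counters, one for each of $n$ bit positions and each bit value. A number below $2^n$ is stored by having $1$ in the $n$ counters that describe its bits and $0$ in the others. These counters form a timer, each step of which reads one letter.
\begin{itemize}
\item In $n$ steps, the timer loads a number $c<2^n$, one bit at a time.
\item It then adds one at each step. For this it has $n$ transitions, the $j$th of which changes bit $j$ from $0$ to $1$ and all lower bits from $1$ to $0$. Non-negativity of the counters enables this transition exactly when the bits have the required values.
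\item A last step decrements the $n$ counters for the bit value $1$. It is enabled only at $2^n-1$, and leaves all counters zero.
\end{itemize}
The timer reads exactly $n+(2^n-1-c)+1=N-c$ letters, and no counter exceeds $1$. With $O(n)$ states we can require $c=0$, or $c=1$, or merely $c\ge1$.

The VASS $\calV$ guesses a fault. In a word of $K$, the gap in (i) has at least $n+1$ letters. To detect a short gap, $\calV$ reads the first $\#$, runs the timer with some $c\ge1$ on letters other than $\#$, and then reads $\#$. To detect a long gap, it does the same with $c=0$, but finishes with a letter other than $\#$. To detect (ii), it guesses $p$, remembers $w_{p-1}w_pw_{p+1}$, runs the timer with $c=1$ over positions $p+2,\dots,p+N$, and checks the next letter. In each case it then reads the rest of the word and accepts.

The runs $\sigma(2n,w)$ with $w\in K$ form a finite-state implementation of polynomial size. By Lemma~\ref{lem:simulation}, with $d=2n$ and $B=1$, it is correct with respect to $L_\calV$ iff $K\subseteq L(\calV)$, that is, iff the machine rejects $x$. Since EXPSPACE is closed under complement, the result follows.
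\end{proof}

This reduction also works when each event names its process, as in \cite{DH15}. Use one process for each long call and one further process for all other calls, and let the specification ignore the names.

\begin{theorem}\label{thm:qqc-fin}
For finite-state implementations and regular specifications, the correctness problem for QQC is EXPSPACE-complete. For each fixed bound $k\ge1$ on the number of processes, it is PSPACE-complete.
\end{theorem}
\begin{proof}
The width of a run is less than $|\calQ|$, and is at most the number of processes. So Lemma~\ref{lem:qqc-upper} gives both upper bounds, and Lemma~\ref{lem:qqc-lower} gives the first lower bound. A sequential run $\seq{u}$ is allowed by $L$ iff $u\in L$. Hence the problem for one process includes language inclusion for FAs, which is PSPACE-hard \cite{MS72}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Table~\ref{tab:summary} places our results among the known ones for regular specifications. Of the three conditions shown, only quiescent consistency remains decidable when the number of processes is unbounded. Its strengthening by program order, quiescent sequential consistency, is undecidable already for finite automata \cite{DH15}.

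\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
\textbf{Condition} & \textbf{Boundedly many processes} & \textbf{Unboundedly many processes}\\
\hline
Linearizability & EXPSPACE-complete \cite{AMP00,Hamza15} & Undecidable \cite{BEEH13}\\
QQC & EXPSPACE-complete (Theorem~\ref{thm:qqc-fin}) & Undecidable (Theorem~\ref{thm:qqc-undec})\\
Quiescent consistency & coNEXPTIME-complete \cite{DH17} & Ackermann-complete (Theorem~\ref{thm:main})
\end{tabular}
\caption{The correctness problem for regular specifications}
\label{tab:summary}
\end{table}

The closest earlier work is that of Dongol and Hierons \cite{DH15,DH16,DH17}. The use of Parikh vectors of blocks, and the subset construction behind Lemma~\ref{lem:regmon} and Proposition~\ref{prop:finite}, come from there. The underlying inclusion problem for Parikh images was shown to be coNEXPTIME-complete by Haase and Hofman \cite{HH16}. Our libraries are modelled on those of Bouajjani et al.\ \cite{BEEH13}. Using a zero test to check that auxiliary counters have been emptied is a familiar technique for Petri nets; see, for example, Atig and Ganty \cite{AG11}. The Ackermannian bounds rest on the reachability results in Fact~\ref{fact:vass}.

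For linearizability, violations of queue and stack specifications have been described by forbidden patterns \cite{HSV13,BEEH15}. Bouajjani et al.\ \cite{BEEH15} use such patterns to decide linearizability of data-independent implementations with unboundedly many processes. Lemmas~\ref{lem:queue} and~\ref{lem:stack} play a similar role for quiescent consistency, and they hold even when values repeat. The recognition of faulty computations in Lemma~\ref{lem:qqc-lower} goes back to Meyer and Stockmeyer \cite{MS72}, and was applied to linearizability by Hamza \cite{Hamza15}. Lemma~\ref{lem:simulation} is what makes it available for QQC.

Some restrictions remain. Our specifications cannot distinguish unboundedly many process names, and we constrain only quiescent runs. Theorem~\ref{thm:containers} allows an unbounded queue as the specification, but does not cover implementations that themselves contain unbounded queues of values. Finally, we do not know whether QQC with unboundedly many processes is decidable for particular data types such as the queue.

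\end{document}
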